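\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{paralist}

\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\enc}[1]{\langle #1 \rangle}
\newcommand{\ax}{\mathrm{ax}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CC}{\mathcal{C}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\title{Equivalence of Finite-Copying Tree-to-Word Transducers:\\ Polynomial Time and Its Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every fixed $k$, equivalence of deterministic top-down tree-to-word transducers that visit each input node at most $k$ times is decidable in deterministic time $n^{O(k)}$, even with regular look-ahead. The exponent is optimal up to a constant factor. The problem stays polynomial for output in a free group. For copyless register transducers with any number of registers we show that equivalence is in PSPACE, but not in polynomial time unless $\mathrm{FPT}=\mathrm{W}[1]$, already for streaming string transducers. The same construction gives independent systems of word equations of superpolynomial size.
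\end{abstract}

\section{Introduction}

Programs that print structured data often traverse it more than once. A document generator, for instance, may walk through a tree of chapters to print the contents, again to print the text, and once more to print an index:
\[
\mathit{print}(\mathsf{book}(x))\;\to\;\mathit{contents}(x)\ \mathit{text}(x)\ \mathit{index}(x).
\]
When such a program is rewritten, one would like to check that its output has not changed. This is the equivalence problem for tree-to-word transducers.

Boiret and Palenta~\cite{BP} solved this problem in polynomial time for \emph{linear} transducers, which visit each node once. In this paper we allow $k$ visits and regular look-ahead. As $k$ varies, these transducers define exactly the MSO-definable tree-to-word functions~\cite{EM99}.

In Section~\ref{sec:test} we decide equivalence in time $(kn)^{O(k)}$, and show that time $n^{\Omega(k)}$ is necessary without any complexity assumption. We do not normalize the transducers. Instead we compute a small set of test inputs from the \emph{lengths} of the outputs alone. A second test set gives polynomial time, for each fixed $k$, when the output is read in a free group.

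The lower bound comes from the domains of the transducers. It does not apply to \emph{copyless} transducers, whose domains are easy to compare, so one might hope for a polynomial algorithm for all of them. Section~\ref{sec:copyless} refutes this hope under standard assumptions, even for word inputs. The reason is that concatenation can compute a conjunction of arbitrarily many bits. As a by-product we obtain independent systems of $\nu^{\Omega(\log \nu/\log\log \nu)}$ word equations in $\nu$ unknowns. Proofs are in the appendix.

\textbf{Related Work.}
The order-preserving linear case was reduced in~\cite{SLLN} to Plandowski's algorithm for morphisms on context-free languages~\cite{Pla}. L\"obel, Luttenberger and Seidl~\cite{LLS} extended~\cite{BP} to output in a free group. Both~\cite{BP} and~\cite{LLS} rely on linearity, and both theorems are cases $k=1$ of ours. Seidl, Maneth and Kemper~\cite{SMK} proved decidability for unrestricted copying. They also gave an algorithm for linear transducers by linear algebra, which is randomized because its numbers have exponentially many digits.

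For MSO-definable functions, decidability is due to Engelfriet and Maneth~\cite{EM06}. Alur and D'Antoni~\cite{AD} placed inequivalence of streaming tree transducers in NEXPTIME, and in NP for a bounded number of registers. Their model is more liberal than our copyless one, as it handles nested words and permits some copying. For copyless streaming string transducers, Alur and \v{C}ern\'y~\cite{AC} proved a PSPACE bound. We know of no earlier evidence against polynomial time for that problem. The largest independent systems known so far have $\Theta(\nu^4)$ equations and are due to Karhum\"aki and Plandowski~\cite{KP}; see~\cite{NS}.

Several of our tools are borrowed. Polynomial encodings are used for word equations in~\cite{Saa}. The shape of our first test set (context, transition, tree) follows the conformance tests of Vasilevskii and Chow~\cite{Vas,Chow}. The dimension count in Lemma~\ref{lem:groupcube} is a low-support argument as in identity testing~\cite{AGKS}; a related reordering of variables for read-$k$ programs appears in~\cite{AFSSV}. Theorem~\ref{thm:lower} adapts the lower bounds for intersection of Swernofsky and Wehar~\cite{SW}. Guessing a mismatching output position, as in Theorem~\ref{thm:pspace}, goes back to Gurari~\cite{Gur}.

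\section{Preliminaries}

Input trees are over a ranked alphabet $\Sigma$, which is part of the instance. We identify the output alphabet $\Delta$ with a set of positive integers, and encode $w=c_1\dots c_l$ by the polynomial $\enc{w}=\sum_i c_iz^{i-1}$. This encoding is injective, and
\[
\enc{uv}=\enc{u}+z^{|u|}\enc{v}.
\]
Linear algebra is over the field $\mathbb{Q}(z)$ unless stated otherwise.

A \emph{straight-line program} (SLP) is an acyclic context-free grammar with one rule per nonterminal. A \emph{dag} represents a tree with shared subtrees. We use that the following problems are decidable in polynomial time:
\begin{compactitem}
\item equality of the words generated by two SLPs~\cite{Pla};
\item equality of these words in the free group~\cite{Loh};
\item equivalence of two unambiguous tree automata~\cite{Sei}.
\end{compactitem}
The last fact needs no bound on the rank, since the usual binary encoding of trees increases an automaton polynomially and preserves unambiguity.

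A \emph{block product} in Boolean variables $y_1,\dots,y_N$ is a concatenation of constant words and \emph{blocks} $g(y_i)$, where $g:\{0,1\}\to\Delta^*$. It defines a word for each $y\in\{0,1\}^N$. It is \emph{$r$-read} if every variable has at most $r$ blocks. We write $\one$ for $(1,\dots,1)$.

\section{Finite-Copying Tree-to-Word Transducers}

A \emph{transducer} is a tuple $M=(\Sigma,\Delta,Q,B,\ax,\delta)$ where
\begin{compactitem}
\item $Q$ is a finite set of states;
\item the \emph{look-ahead} $B$ is a deterministic, possibly partial, bottom-up tree automaton with transitions $f(p_1,\dots,p_l)\to p$;
\item $\ax$ is a partial map from states of $B$ to words over $\Delta\cup\{q(x)\mid q\in Q\}$;
\item $\delta$ is a partial map that sends a state $q$ and a transition $\tau$ of rank $l$ to a word over $\Delta\cup\{q'(x_i)\mid q'\in Q,\ 1\le i\le l\}$.
\end{compactitem}
Suppose that the run of $B$ on $t=f(t_1,\dots,t_l)$ ends with transition $\tau$ in state $p$. Then $\sem M_q(t)$ is $\delta(q,\tau)$ with each call $q'(x_i)$ replaced by $\sem M_{q'}(t_i)$, and $\sem M(t)$ is $\ax(p)$ with each $q(x)$ replaced by $\sem M_q(t)$. A value is undefined if the run or a needed ingredient is. Two transducers are \emph{equivalent} if they define the same partial function.

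The \emph{state sequence} of the root lists the states called in the axiom, from left to right. If a node has sequence $(q_1,\dots,q_d)$ and transition $\tau$, the sequence of its $i$-th child lists the states called on $x_i$ in $\delta(q_1,\tau)\cdots\delta(q_d,\tau)$. We call $M$ \emph{$k$-copying} if on trees of $\dom(M)$ all state sequences have length at most $k$~\cite{ERS}. Linear transducers are $1$-copying.

We call $M$ \emph{copyless} if $\delta$ is total, no axiom repeats a call, and for each $\tau$ no call occurs twice in the words $\delta(q,\tau)$, $q\in Q$, taken together. Its states can then be viewed as \emph{registers} that are updated bottom-up. State sequences have no repetitions, so $M$ is $|Q|$-copying. On monadic trees this is the copyless streaming string transducer (SST) of~\cite{AC}, with initial register contents.

\begin{example}\label{ex:run}
Let $q_1,q_2,q_3$ translate $f^j(g)$ to $(ab)^j$, $(ba)^j$ and $(abab)^j$. The axioms $q_1(x)\,a\,q_2(x)$ and $q_3(x)\,a$ give equivalent transducers. Thus equivalent transducers need not even visit a node equally often.
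\end{example}

Throughout, $n$ is the total size of the two given transducers, $s\ge2$ bounds their numbers of states, and $m\ge2$ bounds the rank of $\Sigma$.

\subsection{Pair Grammars}

We run both transducers inside one multiple context-free grammar~\cite{SMFK}. A \emph{pair grammar} $G$ of dimension $k$ has nonterminals $A$ with dimensions $d_1(A),d_2(A)\le k$. The start symbol $S$ has both dimensions $1$ and occurs on no right-hand side. A production $\pi:A\to(A_1,\dots,A_l)$ carries, for $e=1,2$, a tuple of $d_e(A)$ words over $\Delta$ and variables $x_{i,j}$, $j\le d_e(A_i)$. This tuple must be \emph{ordered}: in the concatenation of its components every variable occurs exactly once, and $x_{i,j}$ precedes $x_{i,j+1}$.

An \emph{$A$-tree} is a derivation tree from $A$. By substitution it yields, for each $e$, a tuple of $d_e(A)$ words. An $S$-tree whose two words differ is a \emph{witness}. An \emph{$A$-context} $C$ is an $S$-tree with one hole $\Box$ in place of an $A$-tree, and $C[t]$ is the result of filling the hole with $t$. We always remove nonterminals that have no tree.

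\begin{lemma}\label{lem:grammar}
Let $M,M'$ be $k$-copying. In time $n^{O(1)}s^{O(k)}$ we can decide whether $\dom(M)=\dom(M')$, and build a pair grammar of dimension $k$ with at most $m$ nonterminals per right-hand side, whose $S$-trees correspond to the trees $t\in\dom(M)\cap\dom(M')$ and yield $(\sem M(t),\sem{M'}(t))$.
\end{lemma}

\section{Test Sets}\label{sec:test}

\subsection{Replacing Subtrees}

We first show that a difference between two outputs cannot depend on many independent choices at once.

\begin{lemma}\label{lem:cube}
Let $U,V$ be $k$-read block products in $N\ge 8k$ variables. If $U(y)=V(y)$ for all $y\neq\one$, then $U(\one)=V(\one)$.
\end{lemma}

Take $N$ disjoint subtrees of a witness, and for each a substitute from the same nonterminal. Keep the $i$-th subtree if $y_i=1$ and substitute it if $y_i=0$. Each subtree contributes at most $k$ factors to each output, so both outputs are $k$-read block products. This gives the following.

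\begin{corollary}\label{cor:replace}
If substitutes are given for at least $8k$ disjoint subtrees of a witness, then carrying out some non-empty set of these substitutions yields a witness again.
\end{corollary}

\subsection{Spanning Trees and Contexts}

Let the $A$-tree $t$ yield the tuples $(w_{e,1},\dots,w_{e,d_e})$, where $d_e=d_e(A)$. As productions are ordered, an $A$-context $C$ determines words $u_{e,j}$ such that, for every $t$, the $e$-th output of $C[t]$ is $u_{e,0}w_{e,1}u_{e,1}\cdots w_{e,d_e}u_{e,d_e}$. We define two vectors of monomials:
\[
\lambda(t)=\bigl(z^{|w_{e,1}\cdots w_{e,j}|}\bigr)_{e;\;0\le j\le d_e},
\qquad
\mu(C)=\bigl(z^{|u_{e,0}\cdots u_{e,j-1}|}\bigr)_{e;\;1\le j\le d_e}.
\]
For an $S$-tree $t$ with outputs $v_1,v_2$ let $F(t)=\enc{v_1}-\enc{v_2}$. Expanding the encoding gives
\begin{equation}\label{eq:split}
F(C[t])=\gamma(C)\cdot\lambda(t)+\mu(C)\cdot\kappa(t),
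\end{equation}
where
\[
\gamma(C)_{e,j}=\pm z^{|u_{e,0}\cdots u_{e,j-1}|}\enc{u_{e,j}},\qquad
\kappa(t)_{e,j}=\pm z^{|w_{e,1}\cdots w_{e,j-1}|}\enc{w_{e,j}},
\]
with sign $+$ for $e=1$ and $-$ for $e=2$.

The vectors $\gamma$ and $\kappa$ may contain exponentially many monomials, and we never compute them. In~\eqref{eq:split} each is paired with a vector that depends only on lengths, and for those we can do exact linear algebra.

\begin{lemma}\label{lem:bases}
In time $|G|^{O(1)}k^{O(k)}$ we can compute, for each nonterminal $A$, a set $T_A$ of at most $2k+2$ $A$-trees and a set $\CC_A$ of at most $2k$ $A$-contexts, as dags of size polynomial in $|G|$ and $k$, such that
\begin{compactenum}
\item $\lambda(T_A)$ spans the vectors $\lambda(t)$ of all $A$-trees;
\item $\mu(\CC_A)$ spans the vectors $\mu(C)$ of all $A$-contexts, and $\CC_S=\{\Box\}$;
\item each tree of $T_A$ is of the form $\pi(t_1,\dots,t_l)$ with all $t_i\in T_{A_i}$.
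\end{compactenum}
\end{lemma}

\begin{example}
In Example~\ref{ex:run} the tree $f^j(g)$ has $\lambda=(1,z^{2j},z^{4j};\,1,z^{4j})$. These vectors span a space of dimension three, with a basis given by $j=0,1,2$.
\end{example}

\subsection{Testing Equivalence in Polynomial Time}

Fix one \emph{default} tree in each $T_A$. The \emph{test set} consists of all trees $C[\pi(t_1,\dots,t_l)]$ where $\pi:A\to(A_1,\dots,A_l)$ is a production, $C\in\CC_A$, $t_i\in T_{A_i}$, and fewer than $8k$ of the $t_i$ are not default. It has at most $|G|\,(km)^{O(k)}$ elements.

\begin{lemma}\label{lem:test}
If $G$ has a witness, then the test set contains one.
\end{lemma}

The whole algorithm is as follows.
\begin{compactenum}
\item Compare the domains and build $G$ (Lemma~\ref{lem:grammar}).
\item Compute the sets $T_A$ and $\CC_A$ (Lemma~\ref{lem:bases}).
\item Turn the dag of each test tree into two SLPs, with one nonterminal per node and tuple component.
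\item Compare the two words of each test tree.
\end{compactenum}
Lemma~\ref{lem:test} shows that it is correct, and we obtain the main theorem.

\begin{theorem}\label{thm:main}
Equivalence of $k$-copying transducers is decidable in deterministic time $n^{O(1)}(kms)^{O(k)}$. In particular, it is decidable
\begin{compactitem}
\item in time $n^{O(k)}$ for every fixed $k$;
\item in time $k^{O(k)}n^{O(1)}$ for copyless transducers with $k$ registers on trees of bounded rank.
\end{compactitem}
\end{theorem}

The exponent in the first item is optimal up to a constant factor.

\begin{theorem}\label{thm:lower}
There is $c>0$ such that, for all large $k$, equivalence of $k$-copying transducers is not decidable in time $O(n^{ck})$, even without look-ahead.
\end{theorem}

\subsection{Output in a Free Group}

Now let $\Delta$ contain formal inverses, and compare outputs in the free group. Cancellation invalidates~\eqref{eq:split}, but Lemma~\ref{lem:cube} survives with a larger bound.

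\begin{lemma}\label{lem:groupcube}
For every $r$ there is $N(r)$ with the following property. If an $r$-read block product $U$ in at least $N(r)$ variables is trivial in the free group for all $y\ne\one$, then $U(\one)$ is trivial too.
\end{lemma}

Applied to subtrees and to segments of paths, the lemma shows that some witness is assembled from a bounded number of precomputed pieces.

\begin{theorem}\label{thm:group}
For every fixed $k$, equivalence of $k$-copying transducers with output in a free group is decidable in deterministic polynomial time.
\end{theorem}

\section{Copyless Transducers with Many Registers}\label{sec:copyless}

We return to ordinary words and let the number of registers grow. The bound on $N$ in Lemma~\ref{lem:cube} depends on $k$. We show that no absolute constant can replace it.

\begin{lemma}\label{lem:and}
For every $N\ge1$ there are distinct words $a_N,b_N\in\{a,b\}^*$ of equal length and a block product $W_N$ such that $W_N(\one)=b_N$ and $W_N(y)=a_N$ for all $y\ne\one$. It can be written down in time $(N+1)^{O(N)}$.
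\end{lemma}

\begin{example}
Let $g(0)=a$ and $g(1)=b$. Then
\[
W_2(y_1,y_2)=a^{1-y_1}\,g(1-y_1)\,a^{y_2}\,g(y_1)\,a^{1-y_2}\,a^{y_1}
\]
is $aaba$ at $(1,1)$ and $abaa$ elsewhere. Exactly one of the two $g$-blocks produces $b$, and the powers of $a$ move it to the same place unless $y_1=y_2=1$. For $W_3$ we treat $abaa$ and $aaba$ as new letters and repeat the idea.
\end{example}

A copyless SST can simulate an automaton by moving a word from register to register. With Lemma~\ref{lem:and} it can therefore test whether many automata accept at once.

\begin{theorem}\label{thm:hard}
Equivalence of copyless SSTs is not decidable in polynomial time unless $\mathrm{FPT}=\mathrm{W}[1]$. Under the Exponential Time Hypothesis (ETH) it is not decidable in time $n^{o(\log n/\log\log n)}$. Both statements hold even if the look-ahead automata have one state and one transducer has constant output.
\end{theorem}

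A system of constant-free word equations is \emph{independent} if each of its equations fails under some substitution in a free monoid that satisfies all the others.

\begin{corollary}\label{cor:indep}
There are independent systems of $\nu^{\Omega(\log \nu/\log\log \nu)}$ word equations in $\nu$ unknowns.
\end{corollary}

In the other direction, Lemma~\ref{lem:cube} yields witnesses with few branches. The upper bound known for word inputs then extends to trees.

\begin{theorem}\label{thm:pspace}
Equivalence of copyless transducers is in PSPACE.
\end{theorem}

\section{Conclusion}

For each fixed copying bound $k$, equivalence of tree-to-word transducers is polynomial, and the best exponent is $\Theta(k)$. For copyless transducers on trees of bounded rank, the problem is fixed-parameter tractable in the number of registers. Unless $\mathrm{FPT}=\mathrm{W}[1]$, the superpolynomial dependence on this number cannot be removed.

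Three questions are left open. We have not shown that the copyless problem is PSPACE-hard; a polynomial-size construction in Lemma~\ref{lem:and} would prove it. In the free group our exponent comes from Ramsey's theorem, and we do not know whether $O(k)$ can be reached. Finally, our methods give no complexity bound for unrestricted copying.

\begin{thebibliography}{99}
\small
\bibitem{AGKS} M.~Agrawal, R.~Gurjar, A.~Korwar, N.~Saxena. Hitting-sets for ROABP and sum of set-multilinear circuits. \emph{SIAM J. Comput.}, 2015.
\bibitem{AC} R.~Alur, P.~\v{C}ern\'y. Streaming transducers for algorithmic verification of single-pass list-processing programs. POPL 2011.
\bibitem{AD} R.~Alur, L.~D'Antoni. Streaming tree transducers. \emph{J. ACM}, 2017. arXiv:1104.2599.
\bibitem{AFSSV} M.~Anderson, M.~Forbes, R.~Saptharishi, A.~Shpilka, B.~L.~Volk. Identity testing and lower bounds for read-$k$ oblivious algebraic branching programs. CCC 2016.
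\bibitem{BP} A.~Boiret, R.~Palenta. Deciding equivalence of linear tree-to-word transducers in polynomial time. DLT 2016. arXiv:1606.03758.
\bibitem{Chow} T.~S.~Chow. Testing software design modeled by finite-state machines. \emph{IEEE Trans. Softw. Eng.}, 1978.
\bibitem{EM99} J.~Engelfriet, S.~Maneth. Macro tree transducers, attribute grammars, and MSO definable tree translations. \emph{Inf. Comput.}, 1999.
\bibitem{EM06} J.~Engelfriet, S.~Maneth. The equivalence problem for deterministic MSO tree transducers is decidable. \emph{Inf. Process. Lett.}, 2006.
\bibitem{ERS} J.~Engelfriet, G.~Rozenberg, G.~Slutzki. Tree transducers, L systems, and two-way machines. \emph{J. Comput. Syst. Sci.}, 1980.
\bibitem{Gur} E.~Gurari. The equivalence problem for deterministic two-way sequential transducers is decidable. \emph{SIAM J. Comput.}, 1982.
\bibitem{IPZ} R.~Impagliazzo, R.~Paturi, F.~Zane. Which problems have strongly exponential complexity? \emph{J. Comput. Syst. Sci.}, 2001.
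\bibitem{KP} J.~Karhum\"aki, W.~Plandowski. On the size of independent systems of equations in semigroups. \emph{Theor. Comput. Sci.}, 1996.
\bibitem{LLS} R.~L\"obel, M.~Luttenberger, H.~Seidl. Equivalence of linear tree transducers with output in the free group. DLT 2020. arXiv:2001.03480.
\bibitem{Loh} M.~Lohrey. Word problems and membership problems on compressed words. \emph{SIAM J. Comput.}, 2006.
\bibitem{NS} D.~Nowotka, A.~Saarela. An optimal bound on the solution sets of one-variable word equations and its consequences. ICALP 2018. arXiv:1805.09535.
\bibitem{Pla} W.~Plandowski. Testing equivalence of morphisms on context-free languages. ESA 1994.
\bibitem{Saa} A.~Saarela. Systems of word equations, polynomials and linear algebra: a new approach. \emph{European J. Combin.}, 2015. arXiv:1401.7498.
\bibitem{Sei} H.~Seidl. Deciding equivalence of finite tree automata. \emph{SIAM J. Comput.}, 1990.
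\bibitem{SMK} H.~Seidl, S.~Maneth, G.~Kemper. Equivalence of deterministic top-down tree-to-string transducers is decidable. \emph{J. ACM}, 2018. arXiv:1503.09163.
\bibitem{SMFK} H.~Seki, T.~Matsumura, M.~Fujii, T.~Kasami. On multiple context-free grammars. \emph{Theor. Comput. Sci.}, 1991.
\bibitem{SLLN} S.~Staworko, G.~Laurence, A.~Lemay, J.~Niehren. Equivalence of deterministic nested word to word transducers. FCT 2009.
\bibitem{SW} J.~Swernofsky, M.~Wehar. On the complexity of intersecting regular, context-free, and tree languages. ICALP 2015.
\bibitem{Vas} M.~P.~Vasilevskii. Failure diagnosis of automata. \emph{Cybernetics}, 1973.
\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:grammar}}
\begin{proof}
We first build a tree automaton for $M$. Its states are pairs $(p,\sigma)$ of a look-ahead state and a sequence of at most $k$ states of $M$. Take a transition $\tau:f(p_1,\dots,p_l)\to p$ and a sequence $\sigma=(q_1,\dots,q_d)$ such that all $\delta(q_j,\tau)$ are defined. Let $\sigma_i$ list the states called on $x_i$ in $\delta(q_1,\tau)\cdots\delta(q_d,\tau)$. If all $\sigma_i$ have length at most $k$, add the transition
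\[
f((p_1,\sigma_1),\dots,(p_l,\sigma_l))\to(p,\sigma).
\]
Attach to it the tuple $(\delta(q_1,\tau),\dots,\delta(q_d,\tau))$, with the $j$-th call on $x_i$ renamed $x_{i,j}$. This tuple is ordered. A state $(p,\sigma)$ is final if $\ax(p)$ is defined and $\sigma$ lists its calls.

An accepting run must label every node with its look-ahead state and its state sequence. Hence the automaton is unambiguous and accepts $\dom(M)$. By induction, the tuple computed at a subtree $t$ labelled $(p,(q_1,\dots,q_d))$ is $(\sem M_{q_1}(t),\dots,\sem M_{q_d}(t))$. The automaton has size $n^{O(1)}s^{O(k)}$.

We do the same for $M'$ and compare the domains by~\cite{Sei}. The grammar is the product of the two automata, each factor supplying one tuple. For each pair of final states we add a production from $S$ to that pair, carrying the two axioms.
\end{proof}

\section{Proof of Lemma~\ref{lem:cube}}
\begin{proof}
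By fixing surplus variables to $1$ we may assume $N=8k$. Each of $U,V$ then has at most $8k^2$ blocks. Cut each into $2k$ consecutive, possibly empty, segments of at most $4k$ blocks. There are $4k$ segments in total, and each avoids at least $4k$ variables. So we can greedily assign to each segment $v$ a variable $y_{i(v)}$ that does not occur in it, with distinct variables for distinct segments.

Let $\ell_v(y)$ be the length of the part of $U$ or $V$ to the left of $v$. It is an affine function of $y$; let $c_v\in\mathbb Z$ be the coefficient of $y_{i(v)}$ in it. We have
\[
H(y):=\enc{U(y)}-\enc{V(y)}=\sum_v\pm z^{\ell_v(y)}\enc{v(y)}.
\]
The operator
\[
D_v:\ h\mapsto h|_{y_{i(v)}=1}-z^{c_v}\,h|_{y_{i(v)}=0}
\]
annihilates the summand of $v$. These operators act on distinct variables, so they commute, and their product annihilates $H$. Expand the product and set the remaining variables to $1$. This expresses $H(\one)$ as a linear combination of values $H(y)$ with $y\neq\one$, all of which are zero.
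\end{proof}

\section{Proof of Lemma~\ref{lem:bases}}
\begin{proof}
\emph{Trees.} Let $\pi:A\to(A_1,\dots,A_l)$. Since its tuples are ordered, the first $j$ components of a tuple contain an initial segment of the variables of each child. Therefore each coordinate of $\lambda(\pi(t_1,\dots,t_l))$ is a fixed power of $z$ times one fixed coordinate of each $\lambda(t_i)$. That is,
\begin{equation}\label{eq:had}
\lambda(\pi(t_1,\dots,t_l))=c\circ L_1\lambda(t_1)\circ\dots\circ L_l\lambda(t_l),
\end{equation}
where $\circ$ is the coordinatewise product, $c$ is a vector of monomials, and each $L_i$ is a linear map that selects coordinates.

Given sets $T_{A_i}$, we can find at most $2k+2$ tuples in $\prod_iT_{A_i}$ whose vectors~\eqref{eq:had} span those of all tuples. For $i=1,\dots,l$ in turn, multiply the retained partial products by all $L_i\lambda(t)$, $t\in T_{A_i}$, and retain a maximal independent subfamily. This is correct because $\circ$ is bilinear.

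Start with all $T_A$ empty. As long as one of the trees found in this way, for some production, enlarges the span of $\lambda(T_A)$, add it to $T_A$. Each set receives at most $2k+2$ trees, and item~3 holds. On termination, item~1 follows by induction on the height of a tree, since~\eqref{eq:had} is multilinear.

\emph{Contexts.} Consider $C'=C[\pi(t_1,\dots,\Box,\dots,t_l)]$ with the hole at position $h$. Suppose that $x_{h,j}$ lies in component $j'$ of the $e$-th tuple of $\pi$. The letters counted by $\mu(C')_{e,j}$ are
\begin{compactitem}
\item those counted by $\mu(C)_{e,j'}$,
\item the letters of that tuple to the left of $x_{h,j}$, and
\item for each $i\neq h$, those of a fixed initial segment of the components of $t_i$.
\end{compactitem}
So $\mu(C')$ is a product as in~\eqref{eq:had}, with factors selected from $\mu(C)$ and the $\lambda(t_i)$. We run the same procedure over all pairs $(\pi,h)$, starting from $\CC_S=\{\Box\}$. Item~2 follows by induction on the depth of the hole.

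\emph{Cost.} There are $O(k|G|)$ additions. Each new tree or context arises by adding one node to objects already built. Thus all dags have polynomial size, and all exponents have polynomially many bits. Independence is tested by minors of order at most $2k+2$ whose entries are monomials. We expand a minor into at most $(2k+2)!$ signed monomials and collect equal exponents. One test therefore takes time $k^{O(k)}|G|^{O(1)}$.
\end{proof}

\section{Proof of Lemma~\ref{lem:test}}
\begin{proof}
Assume that the test set contains no witness. Then
\begin{equation}\label{eq:all}
F(C[\pi(b_1,\dots,b_l)])=0
\quad\text{for all }\pi:A\to(A_1,\dots,A_l),\ C\in\CC_A,\ b_i\in T_{A_i}.
\end{equation}
Otherwise take a witness of this form with the fewest non-default $b_i$. There are at least $8k$ of them, and Corollary~\ref{cor:replace} lets us replace some by default trees, a contradiction.

Call an $A$-tree $t$ \emph{good} if $F(C[t])=0$ for all $C\in\CC_A$. By~\eqref{eq:all} and item~3 of Lemma~\ref{lem:bases}, all trees of $T_A$ are good.

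Let $t$ be good, and write $\lambda(t)=\sum_{b\in T_A}\alpha_b\lambda(b)$. By~\eqref{eq:split}, every $A$-context $C$ satisfies
\[
F(C[t])-\sum_b\alpha_bF(C[b])=\mu(C)\cdot\Bigl(\kappa(t)-\sum_b\alpha_b\kappa(b)\Bigr).
\]
The left side vanishes for $C\in\CC_A$. The right side is linear in $\mu(C)$, and $\mu(\CC_A)$ spans all these vectors. Hence
\begin{equation}\label{eq:reduce}
F(C[t])=\sum_{b\in T_A}\alpha_bF(C[b])\qquad\text{for \emph{every} $A$-context $C$.}
\end{equation}

We now show by induction that all trees are good. Let $t=\pi(t_1,\dots,t_l)$ with good $t_i$, and let $C\in\CC_A$. Apply~\eqref{eq:reduce} to $t_1,\dots,t_l$ one after the other. This writes $F(C[t])$ as a linear combination of values $F(C[\pi(b_1,\dots,b_l)])$ with $b_i\in T_{A_i}$, and these vanish by~\eqref{eq:all}. So $t$ is good. Since $\Box\in\CC_S$, there is no witness.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}
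\begin{proof}
Let $j=\lfloor(k-1)/2\rfloor$. By the time hierarchy theorem and the quadratic simulation on one tape, there is a language $L$ that is not decidable in time $O(\ell^{j/3})$, but is decided by a one-tape machine in fewer than $\ell^j$ steps on long inputs of length $\ell$. We give the machine a cyclic tape of $\ell^j$ cells. It accepts by leaving a fixed content in cell $0$ forever. Here the content of a cell includes the state if the head is present, so the content of cell $p$ at time $\theta$ is a function of cells $p-1,p,p+1$ at time $\theta-1$.

Unfold this dependence into a ternary tree whose root stands for $(\theta,p)=(\ell^j-1,0)$ and whose leaves have $\theta=0$. A label gives the claimed contents of the node and its children. It also has a flag for each of the $2j$ base-$\ell$ digits of $\theta$ and $p$, saying whether the digit is $0$, $\ell-1$, or neither. A label has rank $0$ exactly if its flags say $\theta=0$. This alphabet does not depend on $\ell$.

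For each digit, a deterministic top-down automaton stores the digit and checks its flag. The flags determine all carries, so it can compute its digit at the children. The automaton for the lowest digit of $p$ also compares the claims at the leaves with the initial configuration. It can do so because the input occupies the cells whose higher digits are all $0$. One further automaton checks that the root claims acceptance, and that the claims agree with each other and with the machine.

These $2j+1\le k$ automata have size $O(\ell)$, and they accept a common tree exactly if the input is in $L$. Regard them as linear transducers with empty output, and call all of them in one axiom. The resulting $k$-copying transducer has their intersection as its domain. It is equivalent to its variant with an extra letter in the axiom exactly if this domain is empty. For small enough $c$, time $O(n^{ck})$ would thus contradict the choice of $L$.
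\end{proof}

\section{Proof of Lemma~\ref{lem:groupcube}}
\begin{proof}
Suppose that $U(\one)$ is not trivial. Then every variable has a block. Colour each pair of indices $i<j$ by the binary word that records how the blocks of $y_i$ and $y_j$ interleave. There are at most $2^{2r+1}$ colours. By Ramsey's theorem, for $N(r)$ large enough there is a monochromatic set of $L=4^r+2$ variables. Fix the others to $1$ and rename these $y_1,\dots,y_L$.

Write $(i,a)$ for the $a$-th block of $y_i$. All variables now have equally many blocks, and for $i<j$ the order of $(i,a)$ and $(j,b)$ depends only on $a$ and $b$.

For $1\le i<L$, the blocks of $y_{i+1},\dots,y_L$ cut $U$ into pieces. An \emph{$i$-gap} is such a piece that contains a block. The blocks $(1,a),\dots,(i,a)$ lie in the same $i$-gap. So every $i$-gap contains a block of $y_1$, and there are at most $r$ of them. If $(1,a)$ and $(1,a')$ are separated by a block $(j,b)$ with $j>1$, they are also separated by $(L,b)$. Hence, for $i+1<L$, each $(i+1)$-gap contains exactly one $i$-gap. Its value is $gXg'$, where $X$ is the value of that $i$-gap and $g,g'$ depend only on $y_{i+1}$.

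Embed the free group in $\mathrm{SL}_2(\mathbb Z)$. If the $i$-gaps have values $X_1,\dots,X_h$, put
\[
v_i(y_1,\dots,y_i)=(X_1\otimes\dots\otimes X_h,\ 1).
\]
This vector lies in a $\mathbb Q$-space of dimension at most $4^r+1$. By the previous paragraph, $v_{i+1}=R_{i+1}(y_{i+1})\,v_i$ for invertible linear maps $R_{i+1}(0)$ and $R_{i+1}(1)$.

Let $Z_i$ be the span of the $v_i(y)$ with $y\neq\one$. When the later variables are $1$, the matrix $U-I$ is a linear function of $v_i$. It vanishes on $Z_i$ but not at $v_i(\one)$, so $v_i(\one)\notin Z_i$. Moreover,
\[
Z_{i+1}\supseteq R_{i+1}(0)\bigl(Z_i+\mathbb Q\,v_i(\one)\bigr),
\]
so $\dim Z_{i+1}>\dim Z_i$. As $\dim Z_1=1$, we get $\dim Z_{L-1}\ge4^r+1$. This contradicts $v_{L-1}(\one)\notin Z_{L-1}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:group}}
\begin{proof}
Compare the domains and build $G$ by Lemma~\ref{lem:grammar}. A witness now has outputs $v_1,v_2$ with $v_1v_2^{-1}$ non-trivial. Let $N=N(4k)$. The usual emptiness algorithm chooses a \emph{default} tree for each nonterminal such that subtrees of default trees are default. These trees share one dag of polynomial size.

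A \emph{step} is a production with one child left open and default trees at the other children. A \emph{path} is a composable sequence of steps. It denotes an $A$-tree with a hole for some nonterminal $A'$. Its \emph{type} consists of $A$, $A'$, and its two tuples with all letters erased, so that only the variables of the hole remain. There are at most $|G|^2\,2^{O(k)}$ types, and the type of a composed path is determined by the types of its parts.

Order the paths by length and then lexicographically. Call the least path of each type \emph{default}; in particular, empty paths are default. Breadth-first search on the types finds all default paths, and they have polynomial length.

Two paths of the same type differ, in each tuple, only in the at most $2k$ words around the variables. Suppose that we independently keep or replace $N$ disjoint subtrees of a witness, or $N$ disjoint factors of one of its paths, preserving nonterminals and types. Then $v_1v_2^{-1}$ is a $4k$-read block product. By Lemma~\ref{lem:groupcube}, some non-empty set of these replacements yields a witness again.

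Call a node \emph{special} if its subtree is not default. Ancestors of special nodes are special. Take a witness with the fewest special nodes. If it has none, it is the default $S$-tree. Otherwise the special nodes form a tree with fewer than $N$ leaves, since else we could replace some subtrees by default ones. Thus fewer than $2N$ special nodes have a number of special children other than one. The witness consists of these \emph{junctions}, one path above each junction, and default trees.

Keep the junctions fixed. As long as one of the paths has $N$ disjoint non-default factors, replace some of them by the default paths of their types while retaining a witness. The path decreases in our order, so this process terminates.

Now repeatedly cut off the shortest non-default prefix of each path. This can be done fewer than $N$ times. Each such prefix is a default path followed by one step, and the remainder is default. The witness is therefore specified by $O(N^2)$ productions, child positions and types.

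For fixed $k$ there are polynomially many such candidates, each with a dag of polynomial size. We compare the two outputs of each by~\cite{Loh}.
\end{proof}

\section{Proof of Lemma~\ref{lem:and}}
\begin{proof}
Let $a_1=a$ and $b_1=b$, and let $W_1$ be the corresponding single block. Given $W_N$, write $\alpha=a_N$ and $\beta=b_N$. For $y\in\{0,1\}^N$ put
\[
E_i=W_N(y_1,\dots,y_{i-1},1-y_i,1,\dots,1)\quad(1\le i\le N),\qquad E_{N+1}=W_N(y).
\]
With a new variable $y'$, define the block product
\[
W_{N+1}(y,y')=\prod_{i=1}^N\Bigl(\alpha^{(N+1-i)(1-y_i)}E_i\Bigr)\cdot
\alpha^{y'}E_{N+1}\,\alpha^{1-y'}\cdot\prod_{i=1}^N\alpha^{(N+1-i)y_i}.
\]
Exactly one $E_i$ equals $\beta$, and the others equal $\alpha$. Its index is the first $i$ with $y_i=0$, or $N+1$ if $y=\one$. The exponents of $\alpha$ in the display always sum to $h=N(N+1)/2+1$. So the word consists of one factor $\beta$ and $N+h$ factors $\alpha$.

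If the first zero of $y$ is at $i\le N$, the number of factors $\alpha$ before $\beta$ is $(i-1)+(N+1-i)=N$. If $y=\one$, it is $N+y'$. Hence $W_{N+1}$ has the required values with
\[
a_{N+1}=\alpha^N\beta\,\alpha^{h},\qquad b_{N+1}=\alpha^{N+1}\beta\,\alpha^{h-1}.
\]
These words have equal length, and they differ because $\alpha\ne\beta$ and $|\alpha|=|\beta|$.

Each round multiplies the length of the words and the number of factors in the block product by a polynomial in $N$. No factor is longer than $a_N$. This gives the bound.
\end{proof}

\section{Proof of Theorem~\ref{thm:hard}}
\begin{proof}
Let $\mathcal A_1,\dots,\mathcal A_N$ be complete deterministic word automata of total size $D$. Regarding constants as blocks, write $W_N=\prod_{j}g_j(y_{i_j})$.

Our SST has a register $X_{j,v,p}$ for each block $j$, each $v\in\{0,1\}$, and each state $p$ of $\mathcal A_{i_j}$. Initially $X_{j,v,p}$ holds $g_j(v)$ if $p$ is the initial state, and is empty otherwise. On a letter $c$, the register $X_{j,v,p'}$ receives the concatenation of all $X_{j,v,p}$ such that $c$ leads from $p$ to $p'$. The output is
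\[
\prod_j\Bigl(\prod_{p\text{ accepting}}X_{j,1,p}\ \prod_{p\text{ rejecting}}X_{j,0,p}\Bigr).
\]
This transducer is copyless, because the automata are deterministic. At any time, $g_j(v)$ sits in the register of the current state of $\mathcal A_{i_j}$, and the other registers $X_{j,v,p}$ are empty. So the output is $W_N(y)$, where $y_i=1$ exactly if $\mathcal A_i$ accepts.

The SST is therefore equivalent to the one with constant output $a_N$ exactly if the automata accept no common word. The construction takes time $(N+1)^{O(N)}D^{O(1)}$. (If registers must start empty, load them on an added start marker.)

To look for a clique of size $N$, let the input list $N$ vertices. The $i$-th automaton checks the length of the list, stores the $i$-th vertex, and checks that all later vertices are adjacent to it. A polynomial equivalence test would thus make the W[1]-complete clique problem fixed-parameter tractable.

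Under ETH, 3-SAT with $h$ clauses is not solvable in time $2^{o(h)}$~\cite{IPZ}. Split the clauses evenly into $N=\lceil\sqrt{h/\log h}\,\rceil$ groups. An automaton of size $2^{O(h/N)}h$ reads an assignment and checks one group. The resulting SSTs are built in time $2^{O(\sqrt{h\log h})}$, which also bounds their size $n$. Hence $\log^2n/\log\log n=O(h)$, and time $n^{o(\log n/\log\log n)}$ would be $2^{o(h)}$.
\end{proof}

\section{Proof of Corollary~\ref{cor:indep}}
\begin{proof}
We turn the identity into a system in the manner of~\cite{KP}. Write $W_N=\prod_{j=1}^{J}g_j(y_{i_j})$. Take unknowns $Z$ and $X_{j,c}$, for $j\le J$ and $c\le r$. For each $v\in\{1,\dots,r\}^N$ take the equation
\[
X_{1,v_{i_1}}\cdots X_{J,v_{i_J}}=Z.
\]
Given $v^*$, substitute $a_N$ for $Z$. For $X_{j,c}$ substitute $g_j(1)$ if $c=v^*_{i_j}$, and $g_j(0)$ otherwise. The left side of equation $v$ becomes $W_N(y)$, where $y_i=1$ exactly if $v_i=v_i^*$. So equation $v^*$ fails and all others hold.

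This is an independent system of $r^N$ equations in $Jr+1$ unknowns. Choose $r=\lfloor\sqrt\nu\rfloor$, and choose $N=\Theta(\log\nu/\log\log\nu)$ small enough that $J=(N+1)^{O(N)}$ is less than $r$.
\end{proof}

\section{Proof of Theorem~\ref{thm:pspace}}
\begin{proof}
The domains are recognized by the look-ahead automata, so we can compare them in polynomial time. Assume that they agree, and let $k\le n$ bound the number of registers.

The \emph{type} of an input tree is its pair of look-ahead states. For each type that occurs, choose a default tree such that subtrees of default trees are default. They share a dag with at most $n^2$ nodes. Call a node \emph{special} if its subtree is not default.

Suppose that the transducers differ. By Lemmas~\ref{lem:grammar}, \ref{lem:bases} and~\ref{lem:test}, they differ on a tree of height $2^{n^{O(1)}}$. Assume that this tree has $8k$ pairwise incomparable special nodes. Keep each of their subtrees, or replace it by the default tree of its type. As $\delta$ is total and the transducers are copyless, both outputs are defined and are $k$-read block products. By Lemma~\ref{lem:cube}, some non-empty set of replacements preserves the difference. This removes special nodes and creates none.

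After repeating this step, the special nodes form a tree of height $2^{n^{O(1)}}$ with fewer than $8k$ leaves. The whole input tree, and hence every register content, then has size $2^{n^{O(1)}}$.

A nondeterministic algorithm guesses the special nodes in postorder. At any time fewer than $8k$ completed subtrees await their parent. For each of them it stores the type and, for every register of both transducers, the length of its content. For a non-empty register it also stores one guessed position together with the letter there.

For a default tree these data are computed from the dag in polynomial time. At a special node they are computed from the data of the children, guessing which letter or stored position of an update to follow. The axioms are treated in the same way. The algorithm accepts if the two outputs have different lengths, or if the two stored positions coincide and carry different letters.

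It accepts only if the transducers differ. On the tree constructed above it has an accepting run in which all numbers have polynomially many bits. Savitch's theorem completes the proof.
\end{proof}

\end{document}
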